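\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Chance Discoveries in Atypicality Detection: Exact Asymptotics and General Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An atypicality detector flags each segment of a record that a universal code, charged a header of $\tau$ bits, describes more briefly than the code for typical data. We study the probability $P_A$ that a given sample of typical data is flagged. H{\o}st-Madsen, Sabeti and Walton bounded $P_A$ by $O(\sqrt\tau\,2^{-\tau})$ for fair bits and a memoryless universal code. We find its exact asymptotics, with explicit constants, for every iid source on a finite alphabet. We also give a necessary and sufficient condition on the length penalty for $P_A$ to tend to zero. Finally, we prove that $P_A\le 2^{-\tau}$ for every source and every sequential coder with a monotone length code, and we prove their conjecture on finite state machines.
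\end{abstract}

\section{Introduction}

A search for unusual segments in a long record will find some, even if the record is pure noise. The search is useful only if such chance discoveries cover a small part of the data. When segments of all lengths are examined this is not obvious, since each sample lies in infinitely many of them.

The atypicality method of H{\o}st-Madsen, Sabeti and Walton \cite{HSW} lets codelength decide which segments are unusual. Its central guarantee concerns the probability $P_A$ that a given sample of typical data lies in a flagged segment. For fair bits and a memoryless universal code, \cite[Theorem 5]{HSW} gives
\begin{equation}
P_A\le (K_1\sqrt\tau+K_2)2^{-\tau},\label{old}
\end{equation}
where $\tau$ is the cost in bits of announcing a segment. That paper leaves open how large the penalty on segment length must be, and it conjectures that (\ref{old}) extends to finite state machines (FSM). We answer both questions and replace (\ref{old}) by exact asymptotics.

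\begin{itemize}
\item For the codelength criterion of \cite{HSW}, $P_A\sim\kappa2^{-\tau}$ with an explicit $\kappa$. This holds for every iid source on a finite alphabet (Theorem \ref{exact}).
\item For the quadratic approximation through which (\ref{old}) was proved, $P_A\sim\frac{3\sqrt3}{2}(\tau\ln2)^{-3/2}2^{-\tau}$. This is smaller than (\ref{old}) by a factor of order $\tau^2$ (Theorem \ref{quad}).
\item A series test decides which length penalties work (Theorem \ref{test}). For bits, the critical penalty at length $l$ is $\ln\ln l+\frac52\ln\ln\ln l$ nats. This corrects \cite[Proposition 6]{HSW}.
\item For any source and any sequential coder, $P_A\le2^{-\tau}$ when the length is described by a monotone prefix code (Theorem \ref{seq}). For the FSM criterion of \cite{HSW}, which charges only $\log l$ for the length, $P_A$ has exact order $2^{-\tau}$ (Theorem \ref{fsm}).
\end{itemize}

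\subsection{Notation}

The data $X_i$, $i\in\mathbb Z$, take values in $\{1,\dots,m\}$, where $m\ge2$, and $k=m-1$. We write $\log$ for base 2 and put $u=\tau\ln2$. Relative entropy $D$ is in nats. An interval $I$ of integers has length $|I|$, vector of symbol counts $n(I)$, and type $\hat p_I=n(I)/|I|$. For vectors, $|\cdot|$ is the $\ell_1$ norm and $\|\cdot\|$ the Euclidean norm, and square roots are taken entrywise. On the probability simplex, $dq=dq_1\cdots dq_k$. The standard normal tail is $Q$. Positive constants $c,C$ may change from line to line and never depend on $u$. We write $f\asymp g$ for $cg\le f\le Cg$. Results of \cite{HSW} are numbered as in the arXiv version.

\section{Atypicality}

\begin{defn}[after \cite{HSW}]
An interval is \emph{atypical} if its universal description, including a $\tau$-bit header and its length, is shorter than its description under the typical law. We write $P_A$ for the probability, under the typical law, that some atypical interval contains $0$.
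\end{defn}

As in \cite{HSW}, codelengths are not rounded to integers. Suppose first that the typical law is iid with distribution $p$, and that all $p_a>0$. Put
\[
G(x)=|x|\,D\big(x/|x|\,\big\|\,p\big),\qquad G(I)=G(n(I)),\qquad \Lambda_q(I)=\sum_{i\in I}\ln\frac{q_{X_i}}{p_{X_i}} .
\]
Then $\Lambda_q(I)=G(I)-|I|D(\hat p_I\|q)$. Charging $\frac k2\log|I|$ bits for the parameters and $\log|I|$ bits for the length gives the criterion
\begin{equation}
G(I)>u+\frac\alpha2\ln|I|\label{crit}
\end{equation}
with $\alpha=k+2$. We keep $\alpha$ as a free parameter. For fair bits, let $S(I)$ be the number of ones in $I$ minus the number of zeros. Expanding $G$ to second order gives
\begin{equation}
S(I)^2>|I|\,(2u+\alpha\ln|I|).\label{qcrit}
\end{equation}
The proof of (\ref{old}) works with (\ref{qcrit}) and $\alpha=3$.

\subsection{Alternative approaches}

Later work on atypicality treats real-valued data \cite{SH,SH2}. The analysis in \cite{SH} concerns one interval of a given length. We know of no earlier improvement of (\ref{old}).

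The closest mathematical work is on scan statistics, where one asks whether any window of a long finite record exceeds a threshold. Sharp asymptotics were found by Siegmund and Venkatraman \cite{SV} for Gaussian data, by Siegmund and Yakir \cite{SY} for exponential families, and by Chan and Lai \cite{CL03} for nonlinear statistics of Markov random walks over prescribed sets of windows. Kabluchko and Wang \cite{KW} treat standardized increments of random walks. They showed that, for fair bits, the dominant window length is of the order of the squared log-threshold. The factor $e^{-1/(3\lambda)}$ in the proof of Theorem \ref{quad} appears in their work.

Our constants have the same form as those in this literature, and we use its main tool, the double sum method of Pickands \cite{Pickands}. Our event is different: a fixed sample must be covered, the threshold depends on the length, and lengths are unbounded. Theorem \ref{exact} must also deal with lattice data and with types on the boundary of the simplex.

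Theorem \ref{test} is a test of Kolmogorov--Erd\H{o}s type \cite{Erdos}. General tests of this type for random fields are developed in \cite{CL06}, and the Gaussian part of our proof follows the classical pattern.

We often use Ville's inequality \cite{Ville}: a nonnegative supermartingale started at $v$ ever reaches $y$ with probability at most $v/y$. Running one supermartingale from each starting point is a known device in change detection \cite{SRR,Chen}. In Theorem \ref{seq} we observe that the length code supplies the weights this device needs.

\section{IID Case}

We begin with a bound for one octave of lengths.

\begin{lem}\label{block}
Let $L,x\ge1$ and $0<\delta<1$. Let $E$ be the event that $G(I)\ge x$ for some $I\ni0$ with $L\le|I|<2L$. Let $E_\delta$ be the event that this happens for an $I$ with $\min_a\hat p_I(a)<\delta$. Then, with $C$ depending only on $m$,
\[
P(E)\le Cx^{k/2+1}e^{-x},\qquad P(E_\delta)\le C(\sqrt\delta+L^{-1/2})L^{k/2}xe^{-x}.
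\]
\end{lem}

\begin{IEEEproof}
Fix $q$ and write $\Lambda_q([-a,b])=\Lambda_q([-a,0])+\Lambda_q([1,b])$. The suprema of the two terms are independent. By Ville's inequality, each is stochastically smaller than a unit exponential variable. Hence, for all real $y$,
\begin{equation}
P\big(\Lambda_q(I)\ge y\text{ for some }I\ni0\big)\le(1+y^+)e^{-y}.\label{two}
\end{equation}

We now quantize the type $\hat p=\hat p_I$. Put $r=\sqrt L$, $z_a=\lfloor r\sqrt{\hat p_a}\rfloor+1$ and $q_a=z_a^2/\|z\|^2$. Then $\|z-r\sqrt{\hat p}\|\le\sqrt m$ and $r\le\|z\|\le r+\sqrt m$. It follows that $\|\sqrt q-\sqrt{\hat p}\|\le2\sqrt m/r$ and $\sqrt{\hat p_a}\le(1+\sqrt m)\sqrt{q_a}$. Therefore
\[
D(\hat p\|q)\le\sum_a\frac{(\hat p_a-q_a)^2}{q_a}\le\frac CL,\qquad\text{so}\qquad\Lambda_q(I)\ge G(I)-C.
\]

It remains to count the possible $z$. The largest coordinate is at least $r/\sqrt m$, and $\|z\|^2$ lies in an interval of length $O(r)$. So the largest coordinate has $O(1)$ possible values once the other $k$ are given.

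If $G(I)<y$, then $\|\sqrt{\hat p}-\sqrt p\|^2\le D(\hat p\|p)\le y/L$. Thus $\|z-r\sqrt p\|\le\sqrt y+\sqrt m$, which leaves $O(y^{k/2})$ vectors $z$ for $y\ge1$. Splitting according to $G(I)\in[x+j,x+j+1)$ and using (\ref{two}) gives
\[
P(E)\le C\sum_{j\ge0}(x+j+1)^{k/2+1}e^{-x-j}\le Cx^{k/2+1}e^{-x}.
\]
If $\min_a\hat p_a<\delta$, the smallest coordinate of $z$ is at most $r\sqrt\delta+1$. This leaves $O((r\sqrt\delta+1)r^{k-1})$ vectors, and (\ref{two}) gives the second bound.
\end{IEEEproof}

We use the double sum method in the following averaged form.

\begin{lem}\label{double}
Let $B_t$, $t\in\mathbb Z^2$, be events of which only finitely many are nonempty. For an integer $T\ge1$ put
\[
\Sigma_T=T^{-2}\sum_tP\Big(\bigcup_{t'\in t+[0,T)^2}B_{t'}\Big).
\]
Then
\[
0\le\Sigma_T-P\Big(\bigcup_tB_t\Big)\le\frac1T\sum_{t,t'}|t-t'|\,P(B_t\cap B_{t'}).
\]
\end{lem}

\begin{IEEEproof}
Partition $\mathbb Z^2$ into $T\times T$ squares, and apply the first two Bonferroni inequalities to the unions over the squares. Then average over the $T^2$ translates of the partition. At most a fraction $|t-t'|/T$ of the translates separate $t$ from $t'$.
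\end{IEEEproof}

\subsection{Atypical subsequences}

Let $\Omega$ be the set of distributions $q\ne p$ with positive entries. For $q\in\Omega$ write $D_q=D(q\|p)$ and $\Lambda_j=\Lambda_q([1,j])$, and let $P_q$ be the iid law with distribution $q$. Define
\[
\nu(q)=\frac1{D_q}\exp\Big(-\sum_{j\ge1}\frac{P_p(\Lambda_j>0)+P_q(\Lambda_j\le0)}{j}\Big).
\]
This is the overshoot factor of sequential analysis \cite{Siegmund}.

\begin{thm}\label{exact}
Use criterion (\ref{crit}) with $\alpha>0$. As $\tau\to\infty$,
\[
P_A\sim\kappa\,u^{(k+2-\alpha)/2}\,2^{-\tau},\qquad
\kappa=\frac1{(2\pi)^{k/2}}\int_\Omega\frac{D_q^{(\alpha-k)/2}\,\nu(q)^2}{\sqrt{q_1\cdots q_m}}\,dq\in(0,\infty).
\]
In particular, $P_A\sim\kappa2^{-\tau}$ for the codelength value $\alpha=k+2$.
\end{thm}

\begin{IEEEproof}
Put $r_u=u^{(k+2-\alpha)/2}e^{-u}$ and $Z(x)=G(x)-\frac\alpha2\ln|x|$, and write $Z(I)=Z(n(I))$. Since $G(I)\le C|I|$, every atypical interval has length at least $cu$.

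Fix a small $\delta<\frac12\min_ap_a$, and let $K_\delta=\{q:\min_aq_a\ge\delta,\ D_q\ge\delta\}$. For $t=(a,b)$ with $a,b\ge0$, put $I_t=[-a,b]$ and
\[
B_t=\{Z(I_t)>u,\ \hat p_{I_t}\in K_\delta,\ |I_t|\le2u/\delta\}.
\]
For other $t$, let $B_t$ be empty.

\emph{Step 1: truncation.} An atypical interval of length at most $u/\delta$ has $D(\hat p_I\|p)>\delta$. So an atypical interval missed by the $B_t$ is either longer than $u/\delta$ or has $\min_a\hat p_I(a)<\delta$.

For the first kind, apply Lemma \ref{block} with $L=2^ju/\delta$ and $x=u+\frac\alpha2\ln L$, and sum over $j\ge0$. The result is at most $(C\delta^{\alpha/2}+o(1))r_u$.

For the second kind, $D(\hat p_I\|p)\ge c_1$, with $c_1>0$ depending only on $p$. By the method of types, lengths $l\ge2u/c_1$ contribute at most $\sum_{l\ge2u/c_1}l(l+1)^me^{-c_1l}=o(r_u)$. The remaining lengths lie in $O(1)$ octaves with $L\asymp u$. By the bound on $P(E_\delta)$, they contribute at most $(C\sqrt\delta+o(1))r_u$. Thus, with $C$ independent of $\delta$,
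\begin{equation}
0\le P_A-P\Big(\bigcup_tB_t\Big)\le\big(C\delta^{\alpha/2}+C\sqrt\delta+o(1)\big)r_u.\label{trunc}
\end{equation}
From now on constants may depend on $\delta$.

\emph{Step 2: the lattice effect averages out.} Let $\mu_u$ be the measure on $\Omega\times\mathbb R$ that puts mass $u^{-k}$ at $(n/|n|,Z(n)-u)$ for each count vector $n$ with $n/|n|\in\Omega$. We claim that
\begin{equation}
\mu_u\to\mu:=D_q^{-k-1}\,dq\,dy\quad\text{vaguely}.\label{vague}
\end{equation}
Let $f$ be continuous with compact support in $\Omega\times\mathbb R$. Substitute $x=lq$, so that $dx=l^k\,dl\,dq$, and then $y=lD_q-\frac\alpha2\ln l-u$. On the support of $f$ we have $l=u/D_q+O(\ln u)$ and $\partial y/\partial l\to D_q$. Hence
\begin{equation}
u^{-k}\int_{x\in\mathbb R_+^m,\ |x|\ge1}f\big(x/|x|,Z(x)-u\big)\,dx\to\int f\,d\mu.\label{vol}
\end{equation}
The gradient of $G$ at $lq$ is $\gamma(q)=(\ln(q_a/p_a))_a$. For bounded $\xi$, and for $n=lq$ with $(q,Z(n)-u)$ in a compact set,
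\begin{equation}
Z(n+\xi)=Z(n)+\gamma(q)\cdot\xi+O(1/u),\qquad\frac{n+\xi}{|n+\xi|}=q+O(1/u).\label{lin}
\end{equation}

Cut the integral in (\ref{vol}) into unit cubes. Taking $f\ge0$ equal to one on a large compact set shows that the $\mu_u$ are bounded on compact sets as $u\to\infty$. Moreover, every vague limit point $\mu'$ satisfies
\begin{equation}
\int\!\!\int_{[0,1]^m}f\big(q,y+\gamma(q)\cdot\xi\big)\,d\xi\,d\mu'=\int f\,d\mu.\label{smear}
\end{equation}
In particular, $\mu'(N\times\mathbb R)=0$ for every Lebesgue null set $N$.

Adding a unit vector to $n$ and using (\ref{lin}) shows that $\mu'$ is invariant under $(q,y)\mapsto(q,y+\gamma_a(q))$ for each $a$. The ratio $\gamma_1(q)/\gamma_2(q)$ is irrational for almost every $q$, because no nontrivial integer combination of the analytic functions $\gamma_1,\gamma_2$ vanishes identically. So for almost every $q$ the conditional measure of $\mu'$ in $y$ is invariant under a dense group of translations, and hence under all translations. Now (\ref{smear}) says that $\mu'=\mu$, which proves (\ref{vague}).

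\emph{Step 3: squares.} Fix $T$. Let $M_q,M_q'$ be independent copies of $\max_{0\le j<T}\Lambda_j$ under $P_p$, where $\Lambda_0=0$. Put $H_T(q)=Ee^{M_q}$.

Consider the square $t+[0,T)^2$ with $t\ge0$, and condition on $n(I_t)=n=lq$. Put $y=Z(n)-u$. Some event in the square can occur only if $l\asymp u$, $q\in K_{\delta/2}$ and $y\ge-C_T$. For bounded $y$ and $q$ close to $K_\delta$, the restriction on length in $B_t$ is automatically met.

The other intervals of the square extend $I_t$ to the left and right by independent samples. By (\ref{lin}), for any $\epsilon>0$, bounded $y$ and large $u$, the conditional probability of the union over the square lies between
\[
1\{q\in K_{\delta+\epsilon}\}P(y+M_q+M_q'>\epsilon)\quad\text{and}\quad1\{q\in K_{\delta-\epsilon}\}P(y+M_q+M_q'>-\epsilon).
\]
Both functions are continuous $\mu$-almost everywhere. There are $l$ intervals of length $l$ that contain $0$. For bounded $y$, Stirling's formula gives
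\[
l\,P(n(I_t)=n)=(1+o(1))\,r_uu^{-k}\,\frac{D_q^{(k+\alpha)/2-1}e^{-y}}{(2\pi)^{k/2}\sqrt{q_1\cdots q_m}} .
\]

For all $y$, the left side is at most $Cr_uu^{-k}e^{-y}$ when $l\asymp u$ and $q\in K_{\delta/2}$. Also, for $y\ge0$,
\[
\mu_u(K_{\delta/2}\times[y,y+1])=(1+y/u)^k\mu_{u+y}(K_{\delta/2}\times[0,1])\le C(1+y)^k .
\]
So large values of $y$ are uniformly negligible. Squares that stick out of the quadrant involve only $O(T)$ intervals of each length instead of $l$, so they contribute $o(r_u)$.

Since $\int e^{-y}P(y+M_q+M_q'>0)\,dy=H_T(q)^2$, it follows from (\ref{vague}) that
\begin{equation}
\frac{\Sigma_T}{r_u}\to\frac1{(2\pi)^{k/2}}\int_{K_\delta}\Big(\frac{H_T(q)}T\Big)^2\frac{D_q^{(\alpha-k)/2-2}}{\sqrt{q_1\cdots q_m}}\,dq.\label{sig}
\end{equation}
The case $T=1$ gives $\sum_tP(B_t)=O(r_u)$.

\emph{Step 4: pairs.} We show that
\begin{equation}
P(B_t\cap B_{t'})\le C\big(P(B_t)+P(B_{t'})\big)e^{-c|t-t'|}.\label{pair}
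\end{equation}
Write $I=I_t$ and $J=I_{t'}$. By symmetry, it is enough to condition on a value $n(I)=n=lq$ for which $B_t$ holds, and to bound the conditional probability of $B_{t'}\cap\{Z(J)\ge Z(I)\}$ by $Ce^{-c|t-t'|}$. We may assume $|J|\le2u/\delta$.

Put $s=|I\cap J|$, $v=|J\setminus I|$ and $d=|t-t'|=(l-s)+v$. The conditional mean of $n(J)$ is $\bar n=sq+vp$. We have
\[
\frac{\partial}{\partial v}G(sq+vp)=-D\Big(p\,\Big\|\,\frac{sq+vp}{s+v}\Big)\le0 .
\]
If $s\ge l/2$, this derivative is at most $-c$ for $v\le2u/\delta$, by Pinsker's inequality. Then $G(\bar n)\le G(n)-\delta(l-s)-cv$. If $s<l/2$, then $G(\bar n)\le G(n)/2\le G(n)-u/2$, while $d\le4u/\delta$. In both cases $G(\bar n)\le G(n)-cd$.

On the event in question $|J|\asymp l$, so $G(J)\ge G(n)-C$. Both $n(J)$ and $\bar n$ lie in the convex cone $\{x:x_a\ge\delta|x|\text{ for all }a\}$, on which $G$ is Lipschitz. Hence $|n(J)-\bar n|\ge cd-C$. But
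\[
n(J)-\bar n=\big(n(J\setminus I)-vp\big)-\big(n(I\setminus J)-(l-s)q\big).
\]
The two terms are centered counts from samples of size at most $d$, the first iid and the second drawn without replacement. Hoeffding's inequality holds for both kinds of sample \cite{Hoeffding}. It bounds the probability by $Ce^{-cd}$, which proves (\ref{pair}).

\emph{Step 5: the constant.} Split $H_T$ according to the first index at which the maximum is attained. Changing measure and reversing time up to that index gives
\[
H_T(q)=\sum_{j=0}^{T-1}P_q(\Lambda_1,\dots,\Lambda_j>0)\,P_p(\Lambda_1,\dots,\Lambda_{T-1-j}\le0).
\]
Hence $H_T/T\le1$, and
\[
H_T(q)/T\to P_q(\Lambda_j>0\ \forall j\ge1)\,P_p(\Lambda_j\le0\ \forall j\ge1)=D_q\nu(q)>0
\]
by the Sparre Andersen formula \cite[XII.7]{Feller}.

Next, $P_p(M_q>y)\le e^{-y}P_q(M_q>y)$ for $y\ge0$. So $H_T\le1+E_qM_q\sim TD_q$, and therefore $\nu\le1$. Since $D_q\asymp\|q-p\|^2$ near $p$ and $\alpha>0$, this shows that $\kappa$ is finite.

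By (\ref{pair}) and Lemma \ref{double}, $|\Sigma_T-P(\bigcup_tB_t)|\le Cr_u/T$. Letting $u\to\infty$ and then $T\to\infty$ in (\ref{sig}), we find that $P(\bigcup_tB_t)/r_u$ converges to the part of $\kappa$ that comes from $K_\delta$. Finally let $\delta\to0$ in (\ref{trunc}).
\end{IEEEproof}

So with the codelength penalty, $\tau$ equals $-\log P_A$ up to an additive constant. For fair bits, the bound $\nu\le1$ gives
\[
\kappa\le\frac1{\sqrt{2\pi}}\int_0^1\frac{D_q\,dq}{\sqrt{q(1-q)}}=\sqrt{\frac\pi2}\,(1-\ln2)<0.39 .
\]

\subsection{The quadratic criterion}

Chance discoveries under (\ref{crit}) have length of order $\tau$, and at such lengths the quadratic approximation is poor. Criterion (\ref{qcrit}) therefore has different asymptotics.

\begin{thm}\label{quad}
For fair bits, use criterion (\ref{qcrit}) with $\alpha>0$. As $\tau\to\infty$,
\[
P_A\sim\frac{3^{\alpha/2}\,\Gamma(\alpha/2)}{\sqrt\pi}\,u^{3/2-\alpha}\,2^{-\tau}.
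\]
For $\alpha=3$ this is $\frac{3\sqrt3}2(\tau\ln2)^{-3/2}2^{-\tau}$.
\end{thm}

\begin{IEEEproof}
Put $r_u=u^{3/2-\alpha}e^{-u}$ and $b(l)=\sqrt{l(2u+\alpha\ln l)}$. The event that $S(I)>b(|I|)$ for some $I\ni0$ is increasing in the bits, and its mirror image is decreasing. By Harris's inequality \cite{Harris}, their intersection has probability at most the product of their probabilities. It is therefore enough to treat the first event and double the result.

\emph{Step 1: truncation.} The power series of $D$ gives $G\ge S^2/(2l)+S^4/(12l^3)$ for an interval of length $l$. So an atypical interval has $l>2u$ and $G>u+\frac\alpha2\ln l+u^2/(3l)$. By Lemma \ref{block}, the octave starting at $L=\lambda u^2$ contributes at most
\[
Cr_u(1+|\ln\lambda|+1/\lambda)^{3/2}\lambda^{-\alpha/2}e^{-1/(6\lambda)} .
\]
This is summable over $\lambda=2^j$, $j\in\mathbb Z$. Hence lengths outside $[2\delta u^2,u^2/\delta]$ contribute at most $\epsilon(\delta)r_u$, where $\epsilon(\delta)\to0$ as $\delta\to0$.

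Fix $\delta$ and put $s=\lfloor u\rfloor$. For $t=(i,j)\ge0$, let $I_t=[-is,js]$ and $l_t=|I_t|$. If $\delta u^2\le l_t\le u^2/\delta$, let $B_t$ be the event that $S(I)>b(|I|)$ for some $I$ obtained by extending $I_t$ by fewer than $s$ samples on each side. For all other $t$, let $B_t$ be empty. There are $O(u^2)$ nonempty $B_t$.

\emph{Step 2: tail estimates.} Let $Y=\sum_ic_i\varepsilon_i$ be a sum of $\asymp u^2$ independent fair signs with weights $c_i\in\{1,2\}$, and let $\eta\asymp u^{-1/2}$. Then, for all real $y$,
\begin{equation}
P(Y>y)\le Cu^{-1/2}\exp\Big(-\eta y+\frac{\eta^2}2\sum_ic_i^2\Big).\label{tilt}
\end{equation}
To see this, tilt the law by $e^{\eta Y}$. The tilted variance is of order $u^2$. By the Berry--Esseen theorem, every interval of length $1/\eta$ has tilted probability $O(u^{-1/2})$. Summing a geometric series over such intervals above $y$, and using $\cosh x\le e^{x^2/2}$, gives (\ref{tilt}).

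Write $S_l=S([1,l])$. For $l=\lambda u^2\asymp u^2$, put $\theta=\sqrt{2u/l}$ and
\[
\varpi(l)=(4\pi u)^{-1/2}\,l^{-\alpha/2}\,e^{-u-1/(3\lambda)}\asymp r_u/u^2 .
\]
Cram\'er's expansion \cite[XVI.7]{Feller} states that $P(S_l>x\sqrt l)\sim Q(x)e^{-x^4/(12l)}$ for $x\to\infty$ with $x=o(l^{1/3})$. Hence, uniformly for bounded $z$,
\begin{equation}
P\big(S_l>b(l)-z/\theta\big)\sim e^z\varpi(l).\label{cram}
\end{equation}
By (\ref{tilt}) with $\eta=\theta$, the left side is at most $Ce^z\varpi(l)$ for all real $z$.

\emph{Step 3: squares.} Fix $T$. Consider a square $t+[0,T)^2$ in which all events are nonempty, and let $l=l_t$. For $0\le h\le2Ts$ we have $\theta\,(b(l+h)-b(l))=h\theta^2/2+o(1)$. So the union over the square is the event
\[
S(I_t)>b(l)-(M+M'+o(1))/\theta ,
\]
where the error term is uniform. Here $M,M'$ are copies of $\max_{0\le h<Ts}(\theta S_h-h\theta^2/2)$, independent of each other and of $S(I_t)$.

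Doob's inequality gives $Ee^{2M}=O(1)$. By Donsker's theorem, $Ee^M=H(T/\lambda)+o(1)$, where
\[
H(x)=E\exp\max_{v\le x}\big(\sqrt2\,\mathsf B_v-v\big)=1+E\max_{v\le x}\big(\sqrt2\,\mathsf B_v+v\big)
\]
and $\mathsf B$ is Brownian motion. The second form follows by a change of measure, and it shows that $H(x)\sim x$ as $x\to\infty$.

By (\ref{cram}) and uniform integrability, the square has probability $(1+o(1))\varpi(l)H(T/\lambda)^2$. In particular, $P(B_t)=O(r_u/u^2)$. Only $O(Tu)$ squares contain both empty and nonempty events, so these squares are negligible. The number of $t$ with $l_t/u^2\in d\lambda$ is asymptotically $u^2\lambda\,d\lambda$. Therefore
\begin{equation}
\lim_{T\to\infty}\lim_{u\to\infty}\frac{\Sigma_T}{r_u}=\frac1{\sqrt{4\pi}}\int_\delta^{1/\delta}\lambda^{-1-\alpha/2}e^{-1/(3\lambda)}\,d\lambda.\label{qsig}
\end{equation}

\emph{Step 4: pairs.} Let $l=l_t$, $l'=l_{t'}$ and $l_0=|I_t\cap I_{t'}|$. On $B_t\cap B_{t'}$ we have
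\[
S(I_t)+S(I_{t'})+W>b(l)+b(l'),
\]
where $W$ is the sum of the maximal partial sums in the four blocks of length $s$ that adjoin the two intervals.

Write the left side as $Y+R$. Here $R$ collects $W$ and all terms from those four blocks, and $Y$ is the independent remainder. The sum $Y$ has the form required in (\ref{tilt}), with $\sum c_i^2\le V:=l+l'+2l_0$. Take $\eta=(b(l)+b(l'))/V\asymp u^{-1/2}$. H\"older's and Doob's inequalities give $Ee^{\eta R}=O(1)$. With $x=u+\frac\alpha2\ln(\delta u^2)$, we obtain
\[
P(B_t\cap B_{t'})\le Cu^{-1/2}e^{-(b(l)+b(l'))^2/(2V)}\le Cu^{-1/2}e^{-x(\sqrt l+\sqrt{l'})^2/V}.
\]

The inequality of arithmetic and geometric means gives
\begin{equation}
\frac{|I\cap J|}{\sqrt{|I||J|}}\le1-\frac{|I\,\triangle\,J|}{2\max(|I|,|J|)}.\label{amgm}
\end{equation}
So $(\sqrt l+\sqrt{l'})^2-V=2(\sqrt{ll'}-l_0)\ge cs|t-t'|$. Since $xs/V\asymp1$, it follows that $P(B_t\cap B_{t'})\le Cr_uu^{-2}e^{-c|t-t'|}$.

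The error in Lemma \ref{double} is thus $O(r_u/T)$. As $\delta\to0$, the integral in (\ref{qsig}) tends to $3^{\alpha/2}\Gamma(\alpha/2)$. Doubling gives the theorem.
\end{IEEEproof}

\subsection{Transition between divergence and convergence}

Proposition 6 of \cite{HSW} asserts that $P_A=1$ under (\ref{qcrit}) whenever $\alpha\le1$. Theorem \ref{quad} shows that this fails for $0<\alpha\le1$. The argument given there bounds the conditional probability of a first crossing from below by the unconditional probability of being next to the boundary. This overlooks that most paths next to the boundary have already crossed it. The true transition occurs at much smaller penalties.

\begin{thm}\label{test}
Let $g\ge1$ be nondecreasing, and call $I$ atypical if $G(I)>u+g(|I|)$. Consider the series
\begin{equation}
\sum_{l\ge1}\frac{g(l)^{k/2+1}e^{-g(l)}}{l}.\label{series}
\end{equation}
If it converges, then $P_A\le C\tau^{k/2+1}2^{-\tau}$ for $\tau\ge2$. If it diverges, then $P_A=1$ for every $\tau$. For fair bits the same holds with $S(I)^2/(2|I|)$ in place of $G(I)$.
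\end{thm}

\begin{IEEEproof}
Put $\psi(x)=x^{k/2+1}e^{-x}$. By Cauchy condensation, (\ref{series}) converges if and only if $\sum_j\psi(g(2^j))$ does, and likewise with $4^j$. Lemma \ref{block} gives $P_A\le C\sum_j\psi(u+g(2^j))$, which proves the first statement. The same bound holds for $S^2/(2l)$, which is at most $G$.

Now suppose that (\ref{series}) diverges.

\emph{Step 1: reduction to Gaussian data.} The vectors $Y_i=((1\{X_i=a\}-p_a)/\sqrt{p_a})_a$ are bounded and centered. They have identity covariance in a $k$-dimensional subspace. By strong approximation \cite{Einmahl}, they can be coupled with iid standard normal vectors $W_i$ in that subspace so that the $n$th partial sums differ by $O(n^{1/4})$ almost surely. We do this on each side of $0$, and write $Y(I),W(I)$ for sums over $I$.

By the law of the iterated logarithm, these sums are $O(\sqrt{|I|\ln\ln|I|})$ for $I\ni0$. Taylor's formula gives $G(I)=\|Y(I)\|^2/(2|I|)+O(\|Y(I)\|^3/|I|^2)$, and for fair bits $\|Y(I)\|^2=S(I)^2$. So both statistics differ from $\|W(I)\|^2/(2|I|)$ by $o(1)$ as $|I|\to\infty$. It suffices to show that
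\[
\Xi=\limsup_{I\ni0,\ |I|\to\infty}\Big(\frac{\|W(I)\|^2}{2|I|}-g(|I|)\Big)
\]
is almost surely $+\infty$. Changing finitely many $W_i$ does not change $\Xi$, so $\Xi$ is almost surely constant. We need only show that $P(\Xi\ge u)>0$ for every $u\ge1$.

\emph{Step 2: two normal estimates.} Let $\xi,\xi'$ be jointly standard normal with correlation $\rho$, and let $2\le z\le z'$. Then
\begin{align}
P(\xi>z,\xi'>z')&\le Q(z)\,e^{-(1-\rho)z'^2/16},\label{n1}\\
P(\xi>z,\xi'>z')&\le CQ(z)Q(z')\qquad\text{if }|\rho|z'^2\le\tfrac12.\label{n2}
\end{align}
For (\ref{n1}), the case $\rho=-1$ is trivial. Otherwise bound the probability by $P(\xi+\xi'>z+z')=Q(w)$, where $w=(z+z')/\sqrt{2+2\rho}$. Then use $w^2-z^2\ge(1-\rho)z'^2/8$ and the fact that $Q(w)e^{w^2/2}$ is decreasing.

For (\ref{n2}), the convex quadratic form in the exponent of the joint density is at least $(z^2+z'^2-1)/2$ at $(z,z')$. Its partial derivatives there are at least $z/2$ and $z'/2$. Bounding it by its tangent plane gives $Ce^{-(z^2+z'^2)/2}/(zz')$.

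\emph{Step 3: second moment.} Put $x_j=u+g(4^{j+1})$. Keep only the levels $j$ with $x_j\le4^j$. The sum of $\psi(x_j)$ over these levels still diverges.

At level $j$, take the intervals $I=(-a,b]$ with $a,b$ on a grid of step $\lceil4^j/x_j\rceil$ in $[4^j,2\cdot4^j]$. Take unit vectors $v$ from a maximal $x_j^{-1/2}$-separated subset of the unit sphere of the subspace. There are $\asymp x_j^{2+(k-1)/2}$ pairs $(I,v)$. To each pair attach the event
\[
A=\Big\{v\cdot W(I)/\sqrt{|I|}>\sqrt{2x_j}\Big\},
\]
which has probability $\asymp x_j^{-1/2}e^{-x_j}$. The sum of all these probabilities diverges. If infinitely many of the events occur, then $\Xi\ge u$.

Fix $A$ at level $j$, and let $A'$ be at level $j'\ge j$. The correlation of the two normal variables is $\rho=(v\cdot v')|I\cap I'|/\sqrt{|I||I'|}$. There are three cases.
\begin{itemize}
\item $j'=j$. By (\ref{amgm}), $1-\rho\ge c\,4^{-j}(|a-a'|+|b-b'|)+c\|v-v'\|^2$. By (\ref{n1}) and the spacing of the grids, the sum of $P(A\cap A')$ over this level is at most $CP(A)$.
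\item $j'>j$ and $x_{j'}\le2^{j'-j}/6$. Here $I\subset I'$ and $|\rho|\le\sqrt2\,2^{j-j'}$. So (\ref{n2}) gives $P(A\cap A')\le CP(A)P(A')$.
\item $j'>j$ and $x_{j'}>2^{j'-j}/6$. Here $\rho\le1/\sqrt2$. By (\ref{n1}), the sum over level $j'$ is at most $CP(A)x_{j'}^{(k+3)/2}e^{-x_{j'}/32}\le CP(A)2^{j-j'}$.
\end{itemize}
Let $N$ count the events that occur up to a given level. We have shown that $EN^2\le C(EN+(EN)^2)$, and $EN\to\infty$. By the Kochen--Stone lemma \cite{KS}, infinitely many events occur with positive probability.
\end{IEEEproof}

In the families (\ref{crit}) and (\ref{qcrit}), the transition is therefore at $\alpha=0$. If $g(l)=\ln\ln l+\beta\ln\ln\ln l$ for large $l$, the series converges exactly when $\beta>k/2+2$. For the memoryless coder, the parameter cost $\frac k2\log l$ alone is far more than enough, even if nothing is charged for the length.

\section{General Case}

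Now let the typical law be arbitrary, and let $p_i$ be the conditional distribution of $X_i$ given all earlier samples. The typical codelength of $I$ is $-\sum_{i\in I}\log p_i(X_i)$.

\subsection{Sequential coders}

A \emph{sequential coder} started at position $s$ assigns to each $i\ge s$ a distribution or subprobability $q_{s,i}$, which depends only on the samples before $i$. Put
\[
M_s(l)=\prod_{i=s}^{s+l-1}\frac{q_{s,i}(X_i)}{p_i(X_i)}.
\]
If the length $l$ costs $-\log w(l)$ bits, then $[s,s+l-1]$ is atypical exactly when $w(l)M_s(l)>2^\tau$.

\begin{thm}\label{seq}
For every typical law, every sequential coder and every nonincreasing $w\ge0$,
\[
P_A\le2^{-\tau}\sum_{l\ge1}w(l).
\]
In particular, $P_A\le2^{-\tau}$ if $w$ satisfies Kraft's inequality. The constant $1$ in this bound cannot be reduced.
\end{thm}

\begin{IEEEproof}
For each $s$, the process $M_s(\cdot)$ is a nonnegative supermartingale started at $1$. An interval starting at $s=1-j$ contains $0$ only if its length $l$ is at least $j\ge1$. If it is atypical, then $w(j)M_s(l)\ge w(l)M_s(l)>2^\tau$. By Ville's inequality, the probability that this happens for some $l$ is at most $2^{-\tau}w(j)$. Summing over $j$ gives the bound.

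For sharpness, take fair bits and positive integers $r,v$ with $N=r+v\le2^r$. Let $w(l)=2^{-r}$ for $l\le2^r$, and $w(l)=0$ otherwise. Let the coder give probability one to the initial word $10\cdots0$ of length $N$, and code uniformly afterwards. If $\tau<v$, the sample $X_0$ is flagged whenever this word starts in $(-2^r,0]$. These $2^r$ events each have probability $2^{-N}$, and any two are disjoint or independent. So $P_A\ge2^{-v}(1-2^{-v-1})$. Let $\tau\uparrow v$ and then $v\to\infty$.
\end{IEEEproof}

The theorem also covers a choice of the best among countably many sequential coders, provided the index of the coder is described by a prefix code. The resulting codelength is at least that of the corresponding mixture, and the mixture is sequential.

Consequently, with normalized $\log^*$ codes for the integers \cite{Rissanen83}, the bound $P_A\le2^{-\tau}$ holds for Rissanen's complexity over \emph{all} finite state machines \cite{Rissanen86}. It also holds for the detector of \cite[Section IV-D]{HSW}, which uses context tree weighting \cite{CTW} with optimized depth. Omitting the normalizing constants only multiplies the bound by a constant.

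\subsection{Finite State Machines}

The FSM criterion behind the conjecture in \cite[Section IV-A]{HSW} bounds the number of states and charges only $\log l$ bits for the length. The weights $w(l)=1/l$ are not summable, so a further argument is needed.

A \emph{finite state coder} assigns to each $i\ge s$ a state $\sigma_i\in\{1,\dots,F\}$, determined by $s$ and the samples before $i$. In each state it uses the Laplace or the Krichevsky--Trofimov estimator. Equivalently,
\[
M_s(l)=\int R_\theta(l)\,\pi(d\theta),\qquad R_\theta(l)=\prod_{i=s}^{s+l-1}\frac{\theta_{\sigma_i}(X_i)}{p_i(X_i)},
\]
where under $\pi$ the distributions $\theta_1,\dots,\theta_F$ are independent Dirichlet, with all parameters equal to $1$ or all equal to $\frac12$.

\begin{thm}\label{fsm}
Suppose that the $p_i$ take values in a fixed finite set $\mathcal P$ of distributions with positive entries. Fix finitely many finite state coders, each with a constant cost of at least zero bits. Call $[s,s+l-1]$ atypical if $2^{-\mathrm{cost}}M_s(l)>2^\tau l$ for one of them. Then
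\[
P_A\le C2^{-\tau}\qquad\text{for }\tau\ge2 .
\]
If the typical law is iid and a one-state coder is included, then also $P_A\ge c2^{-\tau}$ for $\tau\ge2$.
\end{thm}

\begin{IEEEproof}
For the upper bound it suffices to treat one coder with zero cost. Since $M_s(l)\le C^l$, atypical intervals have length at least $cu$. Fix a start $s$ and a power of two $L$. We claim that
\begin{equation}
P\big(M_s(l)>e^uL\text{ for some }l\in[L,2L)\big)\le\frac{C\rho}{e^uL},\qquad\rho^2=\frac{C_0(u+\ln L)}L,\label{oct}
\end{equation}
where $C_0=2Fm+6$.

Let $\mathcal N$ be the set of $\theta$ such that $\|\sqrt{\theta_\sigma}-\sqrt{p'}\|<\rho$ for some state $\sigma$ and some $p'\in\mathcal P$. The Dirichlet density is bounded near each $p'$, so $\pi(\mathcal N)\le C\rho$. By Ville's inequality, $\int_{\mathcal N}R_\theta(l)\,\pi(d\theta)$ ever exceeds $e^uL/2$ with probability at most $C\rho/(e^uL)$.

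For $\theta\notin\mathcal N$, each factor of $\sqrt{R_\theta(l)}$ has conditional mean
\[
1-\tfrac12\big\|\sqrt{\theta_{\sigma_i}}-\sqrt{p_i}\big\|^2\le e^{-\rho^2/2}.
\]
So $P(R_\theta(l)\ge1)\le e^{-l\rho^2/2}$.

If the integral over the complement of $\mathcal N$ exceeds $e^uL/2\ge1$, then the maximum of $R_\theta(l)$ over that compact set is at least $1$. A maximizer can be chosen as a function of the table of state--symbol counts, and there are at most $(2L)^{Fm}$ such tables. A union bound over tables and over $l$ gives probability at most
\[
L(2L)^{Fm}e^{-L\rho^2/2}\le Ce^{-u}L^{-2}\le\frac{C\rho}{e^uL}.
\]
This proves (\ref{oct}).

At most $2L$ starts give an interval that contains $0$ and has length less than $2L$. Hence
\[
P_A\le Ce^{-u}\sum_{L=2^j\ge cu}\sqrt{\frac{u+\ln L}L}\le Ce^{-u}.
\]

For the lower bound, fix a small $\delta$. For types in $K_\delta$, Stirling's formula shows that the one-state coder has $M_s(|I|)\ge c|I|^{-k/2}e^{G(I)}$. So an interval is atypical if it has such a type and satisfies (\ref{crit}) with $\alpha=k+2$ and with $u+C$ in place of $u$. By Step 5 in the proof of Theorem \ref{exact}, such an interval covers $0$ with probability at least $ce^{-u}$ for large $u$. Smaller $u$ follow by monotonicity.
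\end{IEEEproof}

For fair bits this proves the conjecture of \cite{HSW}, with the factor $\sqrt\tau$ removed and with a matching lower bound. The upper bound also applies directly to Markov and tree sources with positive transition probabilities.

\section{Conclusion}

For iid data we have found the exact asymptotics of the probability that a sample is flagged by chance, and exactly which monotone length penalties keep that probability below one. For general sources and sequential coders, the header length $\tau$ gives the finite-sample guarantee $P_A\le2^{-\tau}$. The order $2^{-\tau}$ persists for the FSM criterion with its cheaper length code.

We have not determined the leading constant for coders with memory, nor the smallest length penalty they can use. Both would seem to require a Markov version of Lemma \ref{block}.

\end{document}
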